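\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsopn}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\title{The cohomology of the overconvergent site\\ in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof : }}{\ $\Box$\par\medskip}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
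\newcommand{\bP}{\mathbf P}
\newcommand{\Rlim}{R\varprojlim}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Over an ultrametric field $K$ of characteristic zero, Le Stum identified the cohomology of a finitely presented module on the overconvergent site with the de Rham cohomology of a tube. This fails when $K$ has characteristic $p$. We prove a comparison theorem that holds for every $K$ and every crystal. In characteristic $p$, the de Rham complex is replaced with a two-term complex, built from the Frobenius descents of the crystal and a growth condition. We deduce that, in this case, the cohomology of a finitely presented module on an affine variety vanishes above degree two, and that the affine line attains this bound. For a proper variety over a separably closed field, the structural sheaf computes \'etale cohomology modulo $p$.

\tableofcontents

\section*{Introduction}

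Let $K$ be a complete ultrametric field with residue field $k$. Le Stum attaches a ringed site $X/O$, the overconvergent site, to an algebraic $k$-variety $X$ lying over a base $(C,O)$. His main theorem (Theorem 6.2 of \cite{LS07}, see also \cite{LS11}) reads as follows. If $\Char K=0$, if $u:V\to O$ is a geometric realization of $X$ and if $E$ is a finitely presented module on $X/O$, then
$$
Rp_{X/O*}E\simeq Ru_*(E_V\otimes\Omega^\bullet_{V/O}).
$$
This is why the site computes rigid cohomology. The site and the underlying geometry make sense in any characteristic, but the formula is false when $\Char K=p>0$. For example, if $X$ is the origin of the affine line, the left hand side is $K$, whereas every function of $t^p$ on the open unit disc is horizontal.

We find here what the right hand side should be. Assume that $\Char K=p$ and let $E_n\subset E_V$ be the subsheaf of sections that are horizontal along the $n$-th iterate of the relative Frobenius. For $0<\eta<1$, let $\cT_\eta$ be the sheaf of sequences $(s_n)_{n\geq0}$ with $s_n\in E_n$ such that $\eta^{p^n}\|s_n\|$ is locally bounded. We call
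$$
\cC(E_{V/O}):=\Rlim_{\eta\to1}\ \bigl[\cT_\eta\longrightarrow\cT_{\eta^p}\bigr],\qquad (s_n)\longmapsto(s_n-s_{n+1}),
$$
the \emph{Cartier complex} of $E$. When $\Char K=0$, the same symbol will denote the de Rham complex. We show in Theorem \ref{main} that
$$
Rp_{X/O*}E\simeq Ru_*\,\cC(E_{V/O})
$$
for any field $K$, any base $(C,O)$, any geometric realization $V$ and any crystal $E$. No finiteness condition is imposed on $E$, and $X$ may be singular.

This makes the cohomology computable when $\Char K=p$. If $X$ is affine and $E$ is finitely presented, then
$$
H^i(X/K,E)=0\quad\text{for } i>2,
$$
whatever the dimension of $X$ (Proposition \ref{affine}). The bound is optimal, since $H^2(\bA^1_k/K,\cO^\dagger)\neq0$ (Proposition \ref{line}). If $X$ is proper and $k$ is separably closed, then (Theorem \ref{proper})
$$
H^i(X/K,\cO^\dagger)\simeq H^i_{\textrm{\'et}}(X,\mathbf F_p)\otimes_{\mathbf F_p}K .
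$$

Le Stum has extended his theorem to constructible crystals in \cite{LS22}. There, the site is defined over very general adic bases, but the comparison requires a base defined over $\mathbf Q$. The recent approaches through stacks, due to D'Addezio \cite{DA26} for convergent cohomology and to Qin \cite{Qin26} for rigid cohomology, also use coefficients of characteristic zero. We know of no earlier comparison theorem for $\Char K=p$, and this case is the point of the present article. We keep characteristic zero in the statement because the same proof covers it. In characteristic $p$, the closest work is that of Ogus \cite{Ogus75}. He described infinitesimal cohomology as an inverse limit along Frobenius and related it to \'etale cohomology for proper schemes (see also \cite{Gieseker75} for the coefficients). We borrow this idea, but the plain inverse limit gives a wrong answer for the overconvergent site, even for a point. The other borrowed ideas are Grothendieck's linearization \cite{Grothendieck68}, which we use in a simplicial form close to \cite{BdJ11}, Berthelot's fibration theorem \cite{Berthelot96}, Kiehl's approximation method \cite{Kiehl67}, and the truncated Taylor series from Katz's proof of Cartier descent (\cite{Katz70}, section 5).

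The main difficulty is that $\cT_\eta$ is not an $\cO_V$-module. Hence coherent acyclicity is not available, and we cannot localize for the Grothendieck topology as in \cite{LS07}.

Section 1 collects what we need about the site. In section 2, we show that the strong fibration theorem holds locally for the usual topology along each compact part of a fibre. The Cartier complex is defined in section 3. In section 4, we prove that bounded solutions of translation invariant differential equations have no higher cohomology on closed polydiscs. Section 5 contains the comparison theorem, and section 6 the applications to affine and proper varieties.

\section*{Conventions}

The absolute value of $K$ is non trivial and $\mathcal V$ is its valuation ring. Algebraic varieties and formal schemes are as in \cite{LS07}. Analytic varieties are good, strictly analytic Berkovich spaces with their usual topology. Restriction of a sheaf to a subset always means topological inverse image.

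We write $\bA^N$ for the analytic affine space over $K$ and $|\xi|=\max|\xi_i|$. If $x$ is a point of $U$, then $\bA^N_x$ is the fibre of $U\times\bA^N$ at $x$, and $\bD^N_x(r)$ and $\bD^N_x(r^-)$ are the closed and open polydiscs of radius $r$ in this fibre. For $\nu\in\mathbf N^N$, we put $|\nu|=\sum\nu_i$, and $\nu\prec m$ means that $\nu_i<m$ for all $i$.

Inverse systems are indexed by a real number increasing to $1$. Such a system is \emph{essentially zero} if each term receives a zero transition map. Complexes are uniformly bounded below.

\section{The overconvergent site}

Apart from the last lemma, the material in this section comes from \cite{LS06} and \cite{LS07}.

An \emph{overconvergent variety} $(Y,U)$, called an analytic variety over $\mathcal V$ in \cite{LS07}, consists of a good formal embedding $Y\hookrightarrow Q$ and a morphism $U\to Q_K$. Its tube $]Y[_U$ is locally closed in $U$, and $\cO_U^\dagger$ denotes the restriction of $\cO_U$ to the tube. Inverse image of modules for these rings is denoted by $u^\dagger$. A finite open covering of $Y$ gives a finite \emph{closed} covering of the tube, and therefore a Mayer--Vietoris resolution of any abelian sheaf.

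We fix an overconvergent variety $(C\subset S\leftarrow O)$ and a morphism of algebraic varieties $X\to C$. An object of the site $X/O$ is an overconvergent variety $(Y,U)$ over $(C,O)$ with a $C$-morphism $Y\to X$. A sheaf $E$ has a realization $E_U$ on each tube $]Y[_U$. An $\cO^\dagger$-module $E$ is a \emph{crystal} if $u^\dagger E_U\simeq E_{U'}$ for each morphism $u:(Y',U')\to(Y,U)$. Finitely presented modules are crystals. We denote by $p_{X/O}$ the projection from the topos of $X/O$ to $]C[_O$.

The product of two objects $(Y,U)$ and $(Y',W)$ is $(Y\times_XY',U\times_OW)$. Let $q$ be its first projection, $v:W\to O$ the structural map and $j$ the localization morphism at $(Y',W)$. Realization is exact and preserves injectives. Hence, as in Lemma 4.5 and Proposition 4.9 of \cite{LS07},
\begin{equation}\label{formal}
(Rj_*j^{-1}E)_U=Rq_*E_{U\times_OW}\qquad\text{and}\qquad Rp_{X/O*}Rj_*j^{-1}E=Rv_*E_W .
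\end{equation}
The same formulas hold for a simplicial object $W_\bullet$.

A \emph{geometric realization} of $X$ is a commutative diagram
$$
\xymatrix{X\ar@{^{(}->}[r]\ar[d]&P\ar[d]&V\ar[l]\ar[d]^u\\ C\ar@{^{(}->}[r]&S&O\ar[l]}
$$
where $P$ is admissible, $P\to S$ is proper and smooth at $X$, and $V$ is a neighborhood of the tube in $P_K\times_{S_K}O$. By Corollary 2.6 of \cite{LS06}, we may shrink $V$ and assume that $u$ is smooth. We will use the strong fibration theorem (Theorem 2.2 of \cite{LS07}) in the form in which it is applied in Propositions 6.3 and 6.4 there. It holds in any characteristic.

\begin{thm}[Berthelot, Le Stum]\label{strong}
Let $V$ be a geometric realization of $X$ and $(Y,W)$ an object of $X/O$. Locally for the Zariski topology of $Y$ and the Grothendieck topology of $W$, there is a $W$-isomorphism between a neighborhood of $]Y[_{W\times_OV}$ in $W\times_OV$ and a neighborhood of $]Y[_W\times\bD^d(1^-)$ in $W\times\bA^d$ that identifies these two subsets.
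\end{thm}

The following lemma will allow us to replace tubes with closed tubes.

\begin{lem}\label{lim}
Let $(\cF_\eta)$ be an inverse system of complexes of abelian sheaves on a space $Z$.
\begin{enumerate}
\item If $(\mathcal H^i(\cF_\eta))$ is essentially zero for each $i$, then $\Rlim\cF_\eta=0$.
\item If $(Z_\eta)$ is an increasing family of closed subsets whose interiors cover $Z$, then $\Rlim\cF_\eta\simeq\Rlim(\cF_\eta|_{Z_\eta})$, where the restrictions are extended by zero.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, the hypercohomology groups on any open subset form essentially zero systems, and we apply the Milnor exact sequence. The second assertion is local, and locally $Z_\eta=Z$ for $\eta$ close to $1$.
\end{proof}

\section{The strong fibration theorem near a fibre}

Let $V$ be a geometric realization of $X$ and $(Y,W)$ an object of $X/O$. We denote by $h:W':=W\times_OV\to W$ the projection. A subscript $y$ indicates the fibre at a point $y$ of $W$.

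\begin{prop}\label{fibre}
Locally on $]Y[_W$ and for the Zariski topology of $Y$, there is an increasing family $(Z_\rho)_{\rho_0\leq\rho<1}$ of compact subsets of $]Y[_{W'}$, whose interiors cover this tube, with the following property. For each $y\in\,]Y[_W$ and each $r\in[\rho_0,1[$, there is a $W$-isomorphism from an open neighborhood of $Z_{r,y}$ in $W'$ onto an open subset of $W\times\bA^d$ that sends $Z_{\rho,y}$ onto $\bD^d_y(\rho)$ for all $\rho\in[\rho_0,r]$.
\end{prop}

\begin{proof}
We may assume that $W$ is affinoid, that $]Y[_W$ is closed in $W$, and that Theorem \ref{strong} provides coordinates $\xi_\alpha$ over the members $W_\alpha$ of a finite affinoid covering of $W$. By compactness, there is $\rho_0\in\,]0,1[$ that bounds each $|\xi_\beta|$ on the section $\xi_\alpha=0$ over $]Y[_W\cap W_\alpha\cap W_\beta$. On a fibre of the tube, $\xi_\beta$ is given by power series in $\xi_\alpha$ with integral coefficients. Thus $|\xi_\beta|\leq\max(|\xi_\alpha|,\rho_0)$, and the functions $\max(|\xi_\alpha|,\rho_0)$ glue to a continuous function on the tube. We let $Z_\rho$ be the compact subset where this function is at most $\rho$.

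Fix $y$ and let $\xi^0$ be the restriction of one of the $\xi_\alpha$ to the fibre at $y$. Let $T\subset W$ be an affinoid domain containing $y$. A \emph{chart of radius $r$ over $T$} will be a $d$-tuple $\xi$ of functions on a neighborhood of $Z_{r,y}$ in $h^{-1}(T)$ such that $|\xi-\xi^0|<\rho_0$ on $Z_{r,y}$. On the fibre, a chart induces an automorphism of a polydisc of radius slightly larger than $r$, and it sends $Z_{\rho,y}$ onto $\bD_y^d(\rho)$ for $\rho_0\le\rho\le r$. Since $h$ is smooth, the map $(h,\xi)$ to $T\times\bA^d$ is \'etale at the points of $Z_{r,y}$, with trivial extensions of completed residue fields. It is a local isomorphism at these points by Theorem 3.4.1 of \cite{Berkovich93}. Being injective on the compact set $Z_{r,y}$, it is an open immersion on a neighborhood. It is therefore sufficient to find charts of all radii over $W$.

Such charts exist over each $W_\alpha$ containing $y$, because we can approximate $\xi^0$ by polynomials in $\xi_\alpha$ with coefficients in $\cO_{W,y}$. After shrinking $W$ around $y$, the covering $\{W_\alpha\}$ is refined by a Laurent covering generated by units (\cite{BGR84}, 8.2.2). By induction, we are reduced to the following situation. We have $T=\cM(A)$ and a unit $f\in A$ with $|f(y)|=1$, charts of all radii exist over $T_+=\{|f|\leq1\}$ and $T_-=\{|f|\geq1\}$, and we want a chart of radius $\rho$ over $T$.

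Let $A_\pm$ and $A_0$ be the algebras of $T_\pm$ and $T_0=T_+\cap T_-$. We give them the residue norms coming from $A\{z^{\pm1}\}$ (one sign at a time) and $A\{z,z^{-1}\}$, where $z\mapsto f$. Any $a\in A_0$ can then be written $a_++a_-$ with $a_\pm\in A_\pm$ and $\|a_\pm\|\leq2\|a\|$. When we shrink $T$ to a rational neighborhood of $y$, we use a residue norm again, so that norms do not increase.

Choose $r\in\,]\rho,1[\,\cap\sqrt{|K^\times|}$ and charts $\xi_\pm$ of radius $r$ over $T_\pm$. After shrinking $T$, the chart $\xi_+$ identifies an affinoid domain $\Omega_+$ with $T_+\times\bD^d(r)$. The algebra of its part over $T_0$ is $B_0=A_0\{\xi_+/r\}$. Shrinking again, $\xi_+$ is given on this part by convergent series in $\xi_-$ with coefficients in $A_0$. Since $A$ is dense in $A_0$, we may replace $\xi_-$ with polynomials in $\xi_-$ over $A$ in such a way that
$$
\|\xi_+-\xi_-\|\leq\rho_0/4\quad\text{in }B_0.
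$$
The new $\xi_-$ is still a chart over $T_-$, and it is a system of coordinates for $B_0$. After a last shrinking, it identifies with $T_-\times\bD^d(r)$ an affinoid domain $\Omega_-$ that coincides with $\Omega_+$ over $T_0$.

We have $\|\xi_+^\nu-\xi_-^\nu\|\leq r^{|\nu|}/4$. For $b=\sum a_\nu\xi_+^\nu\in B_0$, the functions $\sum a_{\nu\pm}\xi_\pm^\nu\in\cO(\Omega_\pm)$ have norm at most $2\|b\|$, and their sum differs from $b$ by at most $\|b\|/2$. Iterating, we obtain $b=b_++b_-$ with $b_\pm\in\cO(\Omega_\pm)$ and $\|b_\pm\|\leq2\|b\|$. We apply this to the components of $\xi_+-\xi_-$. Then $\xi_+-b_+$ and $\xi_-+b_-$ glue on $\Omega_+\cup\Omega_-$, which is a neighborhood of $Z_{\rho,y}$ in $h^{-1}(T)$. Since $\|b_\pm\|\leq\rho_0/2$, the result is a chart.
\end{proof}

\section{The Cartier complex}

A \emph{weight} on a countable set $\Lambda$ is a map $w:\Lambda\to\mathbf R_{>0}$. If $M$ is a Banach space, $\ell_w(M)$ denotes the space of families $(m_i)_{i\in\Lambda}$ such that $w(i)\|m_i\|$ is bounded. By the open mapping theorem, $\ell_w$ preserves exact sequences of Banach spaces. In particular, $\ell_w(M)=\ell_w(A)\otimes_AM$ when $M$ is a finite module over an affinoid algebra $A$.

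If $U$ is an analytic variety, we let $\ell_w(\cO_U)$ be the sheaf of families of functions that satisfy this condition on every affinoid domain. For any $\cO_U$-module $\cE$, we put
$$
\ell_w(\cE):=\ell_w(\cO_U)\otimes_{\cO_U}\cE .
$$
We use the same definition on a subset of $U$, such as a tube or a fibre. When $\cE$ is coherent, this is the sheaf of families of sections that are bounded on every affinoid domain, as one sees on stalks.

\begin{lem}\label{bounded}
\begin{enumerate}
\item For any $\cE$ and any point $x$, the map $\ell_w(\cE)_x\to\prod_\Lambda\cE_x$ is injective.
\item Let $Z\subset U$ be a compact subset with a basis of affinoid neighborhoods $B$, and let $\cM$ be coherent near $Z$. Then $\Gamma(Z,\ell_w(\cM))=\varinjlim_B\ell_w(\cM(B))$ and $H^i(Z,\ell_w(\cM))=0$ for $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cM$ be coherent on an affinoid neighborhood $B$ of $x$. The kernel of $\cM(B)\to\cM_x$ is finitely generated. Therefore
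\begin{equation}\label{noeth}
\text{the elements of $\cM(B)$ with zero germ at $x$ vanish on a common neighborhood of $x$.}
\end{equation}
This proves the first assertion for coherent modules. In general, since $\cO_{U,x}$ is noetherian, $\cE_x$ is a filtered union of stalks of coherent modules.

A cohomology class on $Z$ comes from a \v Cech cocycle on a neighborhood. We may refine the covering into finitely many affinoid domains whose interiors in some $B$ cover $B$. The second assertion then follows from Tate's acyclicity theorem and the exactness of $\ell_w$.
\end{proof}

We say that a family of elements of $\cE_x$ is \emph{bounded for the weight $w$} if it lies in $\ell_w(\cE)_x$. Such a family is a finite sum of families $(a_ie)_i$, with $e\in\cE_x$ and $(a_i)\in\ell_w(\cO(B))$ for an affinoid neighborhood $B$ of $x$. All our estimates on bounded families are understood to be made on these functions $a_i$.

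Now let $E$ be a crystal on $X/O$. Let $(Y,U)$ be an object and $U\to T$ a smooth $O$-morphism. We embed $Y$ diagonally and get an object $(Y,U\times_TU)$ with
$$
p_1^\dagger E_U\simeq E_{U\times_TU}\simeq p_2^\dagger E_U .
$$
Let $t$ be local \'etale coordinates on $U/T$. The functions $\tau=p_2^*t-p_1^*t$ generate the ideal $\mathcal I$ of the diagonal near the diagonal. Modulo the powers of $\mathcal I$, we have the Taylor expansion
$$
p_2^*s=\sum_\nu\partial^{[\nu]}(s)\,\tau^\nu .
$$
The $\partial^{[\nu]}$ are differential operators on $E_U$ that satisfy the Leibniz rule. Those of order one define an integrable connexion.

Assume that $\Char K=p$ and let $\mathcal I^{[p^n]}$ be the ideal generated by the $p^n$-th powers of the sections of $\mathcal I$. A section $s$ of $E_U$ is \emph{$n$-horizontal} if $p_2^*s\equiv p_1^*s$ modulo $\mathcal I^{[p^n]}$. Equivalently,
$$
\partial^{[\nu]}s=0\quad\text{for}\quad0\neq\nu\prec p^n .
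$$
Every section is $0$-horizontal, and the $p^n$-th power of a function is $n$-horizontal. We write $\ell_\eta$ for $\ell_w$ when $\Lambda=\mathbf N$ and $w(n)=\eta^{p^n}$.

\begin{dfn}
When $\Char K=p$ and $0<\eta<1$, we let $\cT_\eta(E_{U/T})\subset\ell_\eta(E_U)$ be the subsheaf of sequences $(s_n)$ such that $s_n$ is $n$-horizontal for all $n$, and we put
$$
\cC_\eta(E_{U/T}):=\bigl[\cT_\eta(E_{U/T})\stackrel{d}{\longrightarrow}\cT_{\eta^p}(E_{U/T})\bigr],\qquad(ds)_n=s_n-s_{n+1},
$$
in degrees $0$ and $1$. When $\Char K=0$, we put $\cC_\eta(E_{U/T}):=E_U\otimes\Omega^\bullet_{U/T}$ for all $\eta$. In both cases,
$$
\cC(E_{U/T}):=\Rlim_\eta\cC_\eta(E_{U/T}).
$$
\end{dfn}

These complexes do not depend on coordinates. They are contravariant for commutative squares from $U'/T'$ to $U/T$. Although $\cT_\eta$ is defined by infinitely many equations, its stalks are the expected ones:

\begin{lem}\label{stalk}
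A sequence $s\in\ell_\eta(E_U)_x$ lies in $\cT_\eta(E_{U/T})_x$ if and only if each germ $s_n$ is $n$-horizontal. In particular, $\cC_\eta$ commutes with restriction to the tube of an open subset of $Y$.
\end{lem}

\begin{proof}
There are a coherent module $\cM$ near $x$ and a map $\cM\to E_U$, injective at $x$, such that $p_2^*s$ comes from a section of $\ell_\eta(p_1^*\cM)$ near the diagonal image of $x$. The Taylor coefficients of the terms of this section are sections of $\cM$ on a single affinoid neighborhood of $x$, and they map to the $\partial^{[\nu]}s_n$. We conclude with \eqref{noeth}.
\end{proof}

\section{Differential equations on polydiscs}

Let $U$ be an analytic variety, $x\in U$ and $\cE$ an $\cO_U$-module. A module on a tube may be used as well, by taking its direct image. We denote by $\xi$ the coordinates on $\bA^N$, and by $\cG$ the restriction to $\bA^N_x$ of the module inverse image of $\cE$ on $U\times\bA^N$.

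A $K$-linear differential operator $\delta$ on $\cE$, defined near $x$, extends to $\cG$ by base change. We call an operator on $\cG$ \emph{invariant} if it is a finite sum $\sum_\nu\delta_\nu\partial_\xi^{[\nu]}$, where the $\delta_\nu$ are of this kind. An \emph{invariant equation} is a map
$$
\Delta:\ell_w(\cG)\to\cG,\qquad(s_i)\mapsto\sum_i\Delta_i(s_i),
$$
where the $\Delta_i$ are invariant and almost all zero.

\begin{prop}\label{disc}
Let $0<\rho<R$ and let $\cS$ be a subsheaf of $\ell_w(\cG)$ on $\bD^N_x(R^-)$. Assume that there is a set of invariant equations such that each stalk of $\cS$ consists of the germs killed by all of them. Then
$$
H^i(\bD^N_x(\rho),\cS)=0\quad\text{for }i>0 .
$$
Moreover, $\Gamma(\bD^N_x(\rho),\cS)$ is the space of formal solutions $s_i=\sum_\nu c_{i,\nu}\xi^\nu$ such that the family $(c_{i,\nu})$ of elements of $\cE_x$ is bounded for the weight $w(i)r^{|\nu|}$ for some $r>\rho$.
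\end{prop}

\begin{proof}
Assume first that there are no equations. Both sides depend only on $\cE_x$ and commute with filtered direct limits, because $\bD^N_x(\rho)$ is compact. We may thus assume that $\cE$ is coherent, and apply Lemma \ref{bounded} to the neighborhoods $B\times\bD^N(r)$. In particular, a section of $\cG$ on $\bD^N_x(\rho)$ is determined by its power series. Invariant operators act on power series term by term, as one checks modulo powers of $\xi$. The description of the sections of $\cS$ follows in general.

We now prove the vanishing when $N=1$. Let $\overline\cG$ be the restriction to $\bP^1_x$ of the inverse image of $\cE$ on $U\times\bP^1$, twisted by $\cO(-\infty)$. We apply the previous argument to the closed sets $|\xi|\leq1$, $|\xi|\geq1$ and $|\xi|=1$. A Laurent series is in a unique way the sum of a power series and a series vanishing at infinity, and this decomposition preserves bounded families. The Mayer--Vietoris sequence thus gives
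$$
R\Gamma(\bP^1_x,\ell_w(\overline\cG))=0,\quad\text{and in particular}\quad\Gamma(\bP^1_x,\overline\cG)=0 .
$$
The operators $\partial_\xi^{[\nu]}$ extend to $\bP^1$ and preserve $\cO(-\infty)$. Our equations therefore define a map $\ell_w(\overline\cG)\to\prod_\Delta\overline\cG$ of sheaves on $\bP^1_x$. Its kernel $\overline\cS$ extends $\cS$. Its image has no nonzero global section, and hence $H^1(\bP^1_x,\overline\cS)=0$. The compact space $\bP^1_x$ has dimension one (\cite{Berkovich90}, 3.2.6). Thus all cohomology vanishes above degree one, and $H^1(\bP^1_x,\overline\cS)$ surjects onto the $H^1$ of any closed subset. This settles the case $N=1$.

In general, consider the proper map $\pi:\bD_x^{N-1}(R^-)\times\bD^1(\rho)\to\bD_x^{N-1}(R^-)$. The case $N=1$ applies at the points of $U\times\bA^{N-1}$. By topological proper base change, it shows that $R^i\pi_*\cS=0$ for $i>0$. It also shows that $\pi_*\cS$ is the filtered union, for $r>\rho$, of the sheaves of families of coefficients $(c_{i,m})_{i\in\Lambda,m\in\mathbf N}$ that are bounded for the weight $w(i)r^m$ and give a formal solution. Each power of $\xi_N$ in each $\Delta$ imposes one invariant equation in $N-1$ variables on this family, and these equations describe the stalks. We conclude by induction on $N$.
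\end{proof}

\section{Cohomology}

\begin{thm}\label{main}
Let $K$ be of any characteristic. Let $u:V\to O$ be a geometric realization of $X$ and $E$ a crystal on $X/O$. Then there is a canonical isomorphism
$$
Rp_{X/O*}E\simeq Ru_*\,\cC(E_{V/O}).
$$
\end{thm}

We first introduce a simplicial object. Choose a locally finite covering of $X$ by quasi-compact open subsets $X_j$, together with immersions $X_j\hookrightarrow\bA_k^{N_j}$. The induced embedding in $\widehat\bP_S^{N_j}$ makes $(X_j,O\times\bA^{N_j})$ an object of $X/O$. For $J=(j_0,\dots,j_a)$, we let
$$
(X_J,W_J):=(X_{j_0}\cap\dots\cap X_{j_a},\ O\times\bA^{N_{j_0}}\times\dots\times\bA^{N_{j_a}})
$$
be the product of the corresponding objects. These products form a simplicial object $(X_\bullet,W_\bullet)$. If $(Y,U)$ is any object, we write $Y_J$ for the inverse image of $X_J$, and $q$ for the augmentation from $]Y_\bullet[_{U\times_OW_\bullet}$ to $]Y[_U$.

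\medskip
\begin{proof}
Consider the commutative diagram
$$
\xymatrix{]X_\bullet[_{V\times_OW_\bullet}\ar[r]^-q\ar[d]_h&]X[_V\ar[d]^u\\ ]X_\bullet[_{W_\bullet}\ar[r]^-v&]C[_O .}
$$
By \eqref{formal} and the first part of Proposition \ref{descent} below, we have $E\simeq Rj_{\bullet*}j_\bullet^{-1}E$ and thus $Rp_{X/O*}E\simeq Rv_*E_{W_\bullet}$. By Proposition \ref{poincare} and the second part of Proposition \ref{descent}, both maps
\begin{equation}\label{zigzag}
Rv_*E_{W_\bullet}\longrightarrow R(v\circ h)_*\,\cC(E_{V\times_OW_\bullet/W_\bullet})\longleftarrow Ru_*\,\cC(E_{V/O})
\end{equation}
are isomorphisms. Two choices of coverings and immersions are both contained in their disjoint union, and so they give the same isomorphism.
\end{proof}

In characteristic $p$, the augmentation in the next statement sends a section to the constant sequence given by its inverse image.

\begin{prop}[Poincar\'e lemma]\label{poincare}
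Let $(Y,W)$ be an object of $X/O$ and $h:W'=W\times_OV\to W$ the projection. Then $E_W\simeq Rh_*\,\cC(E_{W'/W})$.
\end{prop}

\begin{proof}
The question is local on $]Y[_W$. By Lemma \ref{stalk} and the Mayer--Vietoris resolution, it is also local on $Y$. We may thus use the sets $Z_\rho$ of Proposition \ref{fibre}. By Lemma \ref{lim}, it is sufficient to show that the cones of the maps
$$
E_W\to Rh_*(\cC_\rho(E_{W'/W})|_{Z_\rho})
$$
have essentially zero cohomology sheaves. The stalk of the right hand side at $y$ is the cohomology of $Z_{\rho,y}$. Given $\rho\leq\rho'$, we identify $Z_{\rho,y}\subset Z_{\rho',y}$ with $\bD^d_y(\rho)\subset\bD^d_y(\rho')$ by Proposition \ref{fibre}. We have $E_{W'}=h^\dagger E_W$, and the relative operators are the $\partial_\xi^{[\nu]}$ because $h\circ p_1=h\circ p_2$. By Lemma \ref{stalk} and Proposition \ref{disc}, our stalk is the complex of sections of $\cC_\rho$ on $\bD^d_y(\rho)$.

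If $\Char K=0$, this is the de Rham complex of power series over $E_{W,y}$ whose coefficients are bounded for the weight $r^{|\nu|}$ for some $r>\rho$. It is a resolution of $E_{W,y}$. Indeed, the usual homotopy is contraction with the Euler field followed by division by the total degree $m$, and $|1/m|$ has polynomial growth.

If $\Char K=p$, the sections of $\cT_\eta$ on $\bD^d_y(\rho)$ are the sequences
\begin{equation}\label{sections}
s_n=\sum_{\nu\in p^n\mathbf N^d}c_{n,\nu}\xi^\nu,\quad(c_{n,\nu})\text{ bounded for the weight }\eta^{p^n}r^{|\nu|}\text{ for some }r>\rho .
\end{equation}
The complex is the direct sum of its parts with $\nu=0$ and $\nu\neq0$. On the first part, the kernel of $d$ is $E_{W,y}$. Moreover $d$ is surjective there: if $(b_n)$ is bounded for the weight $\eta^{p^{n+1}}$, then $c_n=-\sum_{m<n}b_m$ is bounded for the weight $\eta^{p^n}$.

On the second part, $d$ is injective because $c_{n,\nu}=0$ when $p^n>|\nu|$. Let $(b_{n,\nu})$ be an element of degree one of this part for the index $\rho'$. It is bounded for the weight $\rho'^{\,p^{n+1}}r^{|\nu|}$ with $r>\rho'$. Since $p^n\leq|\nu|$ on its support, it is also bounded for the weight $(\rho'^{\,p}r)^{|\nu|}$. The same is then true of the finite sums $c_{n,\nu}=\sum_{m\geq n}b_{m,\nu}$. If $\rho'^{\,p+1}\geq\rho$, these sums define a section $c$ of $\cT_\rho$ on $\bD^d_y(\rho)$ with $dc=b$. Hence the transition map from $\rho'$ to $\rho$ is zero on the cohomology of the cone. The condition on $\rho'$ does not depend on $y$, and we are done.
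\end{proof}

\begin{prop}\label{descent}
\begin{enumerate}
\item If $(Y,U)$ is an object of $X/O$ and $\cF$ is an $\cO_U^\dagger$-module, then $\cF\simeq Rq_*q^\dagger\cF$.
\item We have $\cC(E_{V/O})\simeq Rq_*\,\cC(E_{V\times_OW_\bullet/W_\bullet})$.
\end{enumerate}
\end{prop}

\begin{proof}
Both assertions are local on $]Y[_U$, where $(Y,U)=(X,V)$ in the second one. We work near a point $x_0$. We may assume that $Y$ is quasi-compact, so that only finitely many indices $j$ occur, and that every non empty $]Y_j[_U$ contains $x_0$.

We first describe the tubes. Let $z_j$ be the coordinates on $\bA^{N_j}$. Cover $Y_j$ by finitely many affine open subsets $Q_\alpha$ of the ambient formal scheme in which it is closed, and lift the map $Y_j\to\bA_k^{N_j}$ to a tuple $f_\alpha$ of functions on $Q_\alpha$. Over the closed subset $]Y_j\cap Q_\alpha[_U$, the tube of $Y_j$ in $U\times\bA^{N_j}$ is given by $|z_j-f_\alpha|<1$. We have $|f_\alpha-f_\beta|<1$ on the overlaps. Since $\cO_{U,x_0}$ has dense image in $\mathcal H(x_0)$, there is a tuple $f_j$ of functions near $x_0$ with $|(f_j-f_\alpha)(x_0)|<1$ whenever $x_0\in\,]Y_j\cap Q_\alpha[_U$. After shrinking $U$, these inequalities hold on all the sets $]Y_j\cap Q_\alpha[_U$. In the coordinates $\xi_j=z_j-f_j$, the tube of $Y_J$ is then the product of $]Y_J[_U$ with an open unit polydisc. Note that $|f_j|\leq1$ on $]Y_j[_U$.

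The conditions $|\xi|\leq\rho$ define a closed simplicial subspace $Z_{\bullet,\rho}$, each term of which is proper over $]Y[_U$. By Lemma \ref{lim}, we may restrict to these subspaces. For a point $x\in\,]Y[_U$, let $I_x$ be the non empty set of indices $j$ with $x\in\,]Y_j[_U$, and fix $j\in I_x$.

By Proposition \ref{disc}, the stalk of $Rq_*(q^\dagger\cF|_{Z_{\bullet,\rho}})$ at $x$ is the complex with terms
$$
\prod_{J\in I_x^{a+1}}\Gamma(Z_{J,\rho,x},q^\dagger\cF),\qquad a\geq0 .
$$
We put $\cF_x$ in degree $-1$, corresponding to the empty tuple. Setting $\xi_j=0$ in the first factor of the component $s_{(j,J)}$ gives a contracting homotopy. This proves the first assertion. In characteristic zero, the second one follows by applying it to each $E_V\otimes\Omega^i_{V/O}$.

Assume now that $\Char K=p$. Let $t$ be coordinates on $V/O$ near $x$, and write $D^{[\kappa]}$ for the operators of $V\times_OW_J/W_J$. They are computed with $z$ fixed. In the coordinates $(t,\xi)$, Taylor's formula gives
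$$
\sum_\kappa D^{[\kappa]}(s)\tau^\kappa=\sum_{\kappa,\nu}\partial^{[\kappa]}\partial_\xi^{[\nu]}(s)\,\tau^\kappa\bigl(f(t)-f(t+\tau)\bigr)^\nu .
$$
Hence the $D^{[\kappa]}$ are invariant. Lemma \ref{stalk} and Proposition \ref{disc} show that the stalk at $x$ of the cone of $\cT_\eta(E_{V/O})\to Rq_*(\cT_\eta|_{Z_{\bullet,\rho}})$ is the complex $T^\bullet(\eta,\rho)$ with terms
$$
T^a(\eta,\rho)=\prod_{J\in I_x^{a+1}}\Gamma\bigl(Z_{J,\rho,x},\cT_\eta(E_{V\times_OW_J/W_J})\bigr),\qquad a\geq-1 .
$$
Let $N$ be the largest of the dimensions $N_j$ that occur. We claim that the transition map
$$
T^\bullet(\eta,\rho)\to T^\bullet(\eta\rho^N,\rho)
$$
is homotopic to zero. Since $N$ does not depend on $x$, the proposition will follow by applying Lemma \ref{lim} to each of the two terms of $\cC_\rho$.

Setting $\xi_j=0$ does not preserve horizontality, so we need another operator. Let $s$ be a component of index $(j,J)$. We expand it along the first factor, $s_n=\sum_\nu c_{n,\nu}\xi_j^\nu$, where the $c_{n,\nu}$ are series in the remaining variables, and we put
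\begin{equation}\label{mu}
\mu(s)_n:=\sum_{\nu\prec p^n}c_{n,\nu}\,(-f_j)^\nu .
\end{equation}

Let us check the growth condition. Let $r>\rho$ be a radius for which the coefficients of $s$ are bounded. On a small affinoid neighborhood of $x$, the spectral norm of $f_j$ is less than $r/\rho$, and so $\|f_j^\nu\|=O((r/\rho)^{|\nu|})$. The terms of \eqref{mu} are therefore $O(\eta^{-p^n}\rho^{-|\nu|})$, for the radius $r$ in the remaining variables. As $|\nu|\leq Np^n$, they are $O((\eta\rho^N)^{-p^n})$.

Let us check horizontality. Let $\mathfrak a$ be the ideal generated by the components of $\xi_j^{p^n}=z_j^{p^n}-f_j^{p^n}$. These functions are $n$-horizontal, so that the $D^{[\kappa]}$ with $\kappa\prec p^n$ act on series modulo $\mathfrak a$. Modulo $\mathfrak a$, a series is in a unique way a polynomial in $z_j$ with exponents $\nu\prec p^n$. Since the $D^{[\kappa]}$ commute with $z_j$, they act on each coefficient of this polynomial. For $s_n$, the polynomial is $\sum_{\nu\prec p^n}c_{n,\nu}(z_j-f_j)^\nu$. All its coefficients are thus $n$-horizontal, and the constant one is $\mu(s)_n$.

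We may therefore define $H:T^a(\eta,\rho)\to T^{a-1}(\eta\rho^N,\rho)$ by $(Hs)_J=\mu(s_{(j,J)})$. The operator $\mu$ fixes the sequences that do not depend on the first factor, and it commutes with inverse images in the other factors. Hence $H\delta_0$ is the transition map and $H\delta_{b+1}=\delta_bH$, where the $\delta_b$ are the cofaces. Thus $H$ is the required homotopy.
\end{proof}

The growth condition and the limit over $\eta$ are both necessary in characteristic $p$. Let $X$ be the origin of the affine line over the base $(\Spec k,\cM(K))$. The site has a final object, so that $H^1(X/K,\cO^\dagger)=0$. Choose $a_n\in K$ such that $|a_n|\eta^{p^n}$ stays between two positive constants, and put $b_n=a_nt^{p^n}$. If $b_n=s_n-s_{n+1}$ with each $s_n$ $n$-horizontal, then $a_n$ is the coefficient of $t^{p^n}$ in $s_0$. This is impossible for a function on the open unit disc. Hence $b$ gives a nonzero class in the first hypercohomology group of $\cC_\eta$, and also in that of the complex of all sequences.

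The theorem extends to varieties without a global realization.

\begin{cor}\label{cech}
Let $\{X'_i\}$ be a finite open covering of $X$. Assume that we are given, for each non empty set $I$ of indices, a geometric realization $u_I:V_I\to O$ of $X'_I=\bigcap_{i\in I}X'_i$, together with transitive morphisms $(X'_I,V_I)\to(X'_{I'},V_{I'})$ in $X/O$ for $I'\subset I$. Then, for any crystal $E$,
$$
Rp_{X/O*}E\simeq\Tot_IRu_{I*}\,\cC(E_{V_I/O}).
$$
\end{cor}

\begin{proof}
For each $X'_I$, we use the trace of one and the same covering $\{X_j\}$. The maps \eqref{zigzag} come from maps of inverse systems of complexes, which are natural in $I$. By Mayer--Vietoris, the total complex of their left hand terms is $Rv_*E_{W_\bullet}\simeq Rp_{X/O*}E$.
\end{proof}

\section{Affine and proper varieties}

From now on, $\Char K=p$ and the base is $(\Spec k,\cM(K))$. We write $X/K$ for the site.

Let $X\subset\bA^N_k$ be the closed subvariety defined by the reductions of $g_1,\dots,g_m\in\mathcal V[t]$. Then $V=\bA^N\subset\bP^N$ is a geometric realization of $X$. Its tube is exhausted by the compact sets
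$$
[X]_\rho=\{|t|\leq1,\ |g|\leq\rho\}.
$$
The sets $\{|t|\leq\lambda,\ |g|\leq r\}$, with $\lambda>1$ and $r>\rho$, form a basis of affinoid neighborhoods of $[X]_\rho$.

\begin{prop}\label{affine}
If $X$ is affine and $E$ is finitely presented, then
$$
R\Gamma(X/K,E)\simeq\Rlim_\eta\Gamma([X]_\eta,\cC_\eta(E_{V/K})).
$$
In particular, $H^i(X/K,E)=0$ for $i>2$.
\end{prop}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{lim}, it is sufficient to show that the map
$$
H^i([X]_\rho,\cT_\eta)\to H^i([X]_\rho,\cT_{\eta\rho^N})
$$
is zero for $i>0$. Let $W$ be a second copy of $\bA^N$, with coordinates $z$, and let $Z\subset V\times W$ be defined by $t\in[X]_\rho$ and $|z-t|\leq\rho$. This set is symmetric in $t$ and $z$. Let $\cT'$ be the restriction of $\cT_\eta(E_{V\times W/W})$ to $Z$. By Proposition \ref{disc}, it has no higher direct images under the projections $q$ and $h$ to the two copies of $[X]_\rho$. By \eqref{sections}, $h_*\cT'$ is a filtered union of sheaves $\ell_w(E_W)$. Since $E_W$ extends to a coherent module near the compact set $[X]_\rho$, Lemma \ref{bounded} gives
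$$
H^i([X]_\rho,q_*\cT')=H^i(Z,\cT')=H^i([X]_\rho,h_*\cT')=0 .
$$
Finally, formula \eqref{mu} with $f_j=t$ factors the inclusion $\cT_\eta\to\cT_{\eta\rho^N}$ through $q_*\cT'$.
\end{proof}

The derived limit does contribute. For $\nu\geq1$, let $\nu_p$ be the largest power of $p$ dividing $\nu$. Let $Q_\eta$ be the space of series $\sum_{\nu\geq1}a_\nu t^\nu$ over $K$ such that $|a_\nu|\eta^{\nu_p}\lambda^\nu$ is bounded for some $\lambda>1$. It contains the space $Q_1$ of overconvergent series without constant term.

\begin{prop}\label{line}
We have $H^0(\bA^1_k/K,\cO^\dagger)=K$ and
$$
H^1(\bA^1_k/K,\cO^\dagger)=\Bigl(\bigcap_{\eta<1}Q_\eta\Bigr)/Q_1,\qquad H^2(\bA^1_k/K,\cO^\dagger)={\varprojlim_{\eta<1}}^1\,Q_\eta .
$$
The first of these two spaces is infinite dimensional and the second one is nonzero.
\end{prop}

\begin{proof}
Here $[X]_\eta$ is the closed unit disc and the sections are given by \eqref{sections}. The constant terms contribute $K$ in degree zero. On the other part, $d$ is injective, and $b\mapsto a=\sum_nb_n$ maps the term of degree one onto $Q_{\eta^p}$. If $b=ds$, then $a=s_0\in Q_1$. Conversely, if $a\in Q_1$, then $s_n=a-\sum_{l<n}b_l$ defines a section of $\cT_\eta$ with $ds=b$. The cokernel is thus $Q_{\eta^p}/Q_1$, and the formulas follow from Proposition \ref{affine}. The series $\sum_nt^{mp^n}$, for $m$ prime to $p$, give independent classes in $H^1$.

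Choose $\eta_j$ increasing to $1$, distinct positive integers $m_j$ prime to $p$, an element $\pi\in K$ with $0<|\pi|<1$, and $\epsilon_j>0$ with $|\pi|^{\epsilon_j}>\eta_j$. Then
$$
y_j=\sum_n\pi^{-\lfloor\epsilon_jp^n\rfloor}t^{m_jp^n}\in Q_{\eta_j}.
$$
If $H^2$ were zero, we could write $y_j=x_j-x_{j+1}$ with $x_j\in Q_{\eta_j}$. Given $j$, take $l>j$ with $\eta_l>|\pi|^{\epsilon_j}$. From $x_1=y_1+\dots+y_{l-1}+x_l$, we see that the coefficient of $t^{m_jp^n}$ in $x_1$ is unbounded as $n$ grows. But this coefficient is $O((\eta_1\lambda^{m_j})^{-p^n})$ for some $\lambda>1$ independent of $j$. This is a contradiction for large $j$.
\end{proof}

\begin{thm}\label{proper}
If $k$ is separably closed and $X$ is proper over $k$, then for all $i$,
$$
H^i(X/K,\cO^\dagger)\simeq H^i_{\textrm{\upshape\'et}}(X,\mathbf F_p)\otimes_{\mathbf F_p}K .
$$
\end{thm}

The variety $X$ comes from a proper scheme $X_0$ over a field $k_0\subset k$ that is the separable closure of a finitely generated field. Since $k_0$ is separably generated over $\mathbf F_p$, Hensel's lemma lifts it to a subfield of $\mathcal V$. We fix such a lifting.

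A \emph{filtered space} will be a $k_0$-vector space $M$ with an exhaustive filtration $M_1\subset M_2\subset\cdots$ by finite dimensional subspaces. Nonzero elements thus have a degree, which is at least $1$. An additive map $\phi$ between filtered spaces is \emph{controlled} if $\deg\phi(e)\leq c\deg e$ for some constant $c$. For $e\in M$, we write $e^{(n)}$ for $1\otimes e\in K\otimes_{F^n,k_0}M$, where $F$ is the Frobenius. If $(e_\alpha)$ is a basis adapted to the filtration, we let $\Theta_\eta(M)$ be the space of sequences of formal sums $\sum_\alpha c_{n,\alpha}e_\alpha^{(n)}$ such that
$$
|c_{n,\alpha}|\,(\eta\lambda^{\deg e_\alpha})^{p^n}\quad\text{is bounded for some }\lambda>1 .
$$
Since the absolute value is trivial on $k_0$, this is an additive functor for controlled linear maps (replace $\lambda$ with $\lambda^{1/c}$). A controlled $p$-linear endomorphism $F$ of $M$ induces in the same way a map $\Phi:\Theta_\eta(M)\to\Theta_{\eta^p}(M)$, with $e^{(n+1)}\mapsto(Fe)^{(n)}$. We then put
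$$
\Theta^\bullet_\eta(M):=\bigl[\Theta_\eta(M)\stackrel{1-\Phi}{\longrightarrow}\Theta_{\eta^p}(M)\bigr].
$$
This applies to an algebra $R=k_0[t]/(g_1,\dots,g_m)$, filtered by the degree in $t$, with its Frobenius. Note that the closed tubes of $Y=\Spec(k\otimes R)$ do not depend on the generators $g_i\in k_0[t]$.

\begin{lem}\label{reduce}
For $m$ large, there is a morphism of inverse systems
$$
\Gamma([Y]_\eta,\cC_\eta(\cO^\dagger_{V/K}))\to\Theta^\bullet_{\eta^{m+1}}(R)
$$
whose cone has essentially zero cohomology. It is natural for the morphisms induced by coordinate projections.
\end{lem}

\begin{proof}
We take $m\geq1$ and let the $g_i$ form a Gr\"obner basis for an order refining the degree, adding zeros if necessary. The standard monomials then form an adapted basis of $R$. Let $B_{\lambda,r}$ be the algebra of $\{|t|\leq\lambda,\ |g|\leq r\}$. The continuous operator
$$
\varepsilon_n=\sum_{\nu\prec p^n}(-t)^\nu\partial^{[\nu]}
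$$
on $B_{\lambda,r}$ fixes $n$-horizontal functions and is linear over $p^n$-th powers. By Lucas' congruence, it kills every monomial that is not a monomial in $t^{p^n}$.

Let $s\in\Gamma([Y]_\rho,\cT_\eta)$. By Lemma \ref{bounded}, we can write $s_n=\sum_{a,b}\gamma_{n,a,b}t^ag^b$, with $|\gamma_{n,a,b}|\eta^{p^n}\lambda^{|a|}r^{|b|}$ bounded for some $\lambda>1$ and $\rho<r<1$. Put $\kappa=\sum\deg g_i$, with $\deg0=0$. We may assume that $\lambda^{\kappa+1}\leq(r/\rho)^m$. If $b=p^nb'+b''$ with $b''\prec p^n$, then $\varepsilon_n(t^ag^b)$ is a $k_0$-linear combination of terms $(t^{a'}g^{b'})^{p^n}$ with
$$
p^n|a'|\leq|a|+\kappa p^n\qquad\text{and}\qquad|b|\leq p^n(|b'|+m).
$$
Applying $\varepsilon_n$ to $s_n$ and setting $\theta=\eta\rho^m$, we obtain
\begin{equation}\label{expand}
s_n=\sum_{a,b}c_{n,a,b}(t^ag^b)^{p^n}\quad\text{with}\quad|c_{n,a,b}|\,(\theta\lambda^{|a|+1}r^{|b|})^{p^n}\text{ bounded.}
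\end{equation}
Division by the $g_i$ does not increase degrees. We may therefore assume that only standard monomials occur in the terms with $b=0$.

We have $K\otimes_{F^n,k_0}R=K[t^{p^n}]/(g^{p^n})$. Reducing \eqref{expand} term by term gives an element $\mathrm{red}(s)$ of $\Theta_\theta(R)$. It does not depend on the expansion. Indeed, each coordinate of the class of $\varepsilon_n(t^ag^b)$ lies in $k_0$ and vanishes unless $b\prec p^n$, so that it extends to a continuous linear form on $B_{\lambda,r}$. It follows that $\mathrm{red}$ commutes with coordinate projections and turns the shift into $\Phi$. Since $\eta^{p+m}\geq\eta^{p(m+1)}$, we get the required morphism.

Using standard monomials, any element of $\Theta_\eta(R)$ lifts to $\Gamma([Y]_\rho,\cT_\eta)$. The cokernel of our morphism is thus essentially zero. Assume now that $\mathrm{red}(s)=0$, so that only terms with $b\neq0$ occur in \eqref{expand}. Given $\rho'\leq\theta\rho$, choose $\rho'<r'<\theta r$ and $1<\lambda'<\lambda$. The norm of $s_n$ in $B_{\lambda',r'}$ is $O((r'/\theta r)^{p^n})$ and tends to zero. The sums $\sum_{l\geq n}s_l$ therefore converge. They form a bounded sequence of $n$-horizontal functions near $[Y]_{\rho'}$, which is again killed by $\mathrm{red}$. This summation is a two-sided inverse of $d$ up to transition maps. Hence the kernel of our morphism has essentially zero cohomology.
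\end{proof}

Choose a finite affine open covering of $X_0$ and closed embeddings of its members in affine spaces. Each intersection $\Spec R_I$ is closed in the corresponding product, with coordinates $t_I$. The \v Cech complex $\check C$ of $\cO_{X_0}$ is then a complex of filtered spaces. Its differential $\delta$ and its Frobenius are controlled.

\begin{lem}\label{split}
We have $H^i(\Theta_\eta(\check C))=\Theta_\eta(H^i(X_0,\cO))$, compatibly with $\Phi$.
\end{lem}

\begin{proof}
Let $\phi(\nu)$ be the smallest integer such that every coboundary of degree at most $\nu$ in $\check C^i$ has a primitive of degree at most $\phi(\nu)$. Let $f_\nu$ be a coboundary for which this bound is attained. We claim that $\phi(\nu)=O(\nu)$.

Put $L=k_0((z))$. Since $X_0$ is proper, the compact subsets $\{|t_I|\leq1\}$ are the members and the intersections of a finite closed covering of $X_{0,L}^{\mathrm{an}}$. By Lemma \ref{bounded}, the sheaf $\cO$ is acyclic on them. Its sections are the Laurent series $\sum z^\nu b_\nu$ with $b_\nu\in R_I$ and $\deg b_\nu=O(\nu)$. By Mayer--Vietoris and GAGA (\cite{Berkovich90}, 3.4), the \v Cech complex of these sections has cohomology $L\otimes H^*(X_0,\cO)$. The class of the cocycle $\sum z^\nu f_\nu$ can be read coefficient by coefficient, and so it is zero. Thus $f_\nu=\delta b_\nu$ with $\deg b_\nu=O(\nu)$, which is our claim.

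Now choose decompositions $\check C^i=B^i\oplus H^i\oplus G^i$, compatible with the filtrations, where $B^i$ is the space of coboundaries and $B^i\oplus H^i$ that of cocycles. By the claim, $\delta:G^i\to B^{i+1}$ has a controlled inverse. It remains to apply the additive functor $\Theta_\eta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{proper} : }
By Corollary \ref{cech}, Proposition \ref{affine} and Lemma \ref{reduce}, we have
$$
R\Gamma(X/K,\cO^\dagger)\simeq\Rlim_\eta\Tot\Theta^\bullet_\eta(\check C).
$$
Let $H=H^i(X_0,\cO)$, which is finite dimensional. Since $k_0$ is separably closed, $H_s=k_0\otimes_{\mathbf F_p}H^{F=1}$ is a subspace of $H$ and $F$ is nilpotent on $H/H_s$. In particular, $1-F$ is surjective on $H$. The Artin--Schreier sequence and proper base change give $H^{F=1}=H^i_{\textrm{\'et}}(X,\mathbf F_p)$.

On $\Theta_\eta(H/H_s)$, a finite geometric series inverts $1-\Phi$ up to transition maps. On $\Theta_\eta(H_s)$, in a basis of fixed vectors, $1-\Phi$ is the map $(c_n)\mapsto(c_n-c_{n+1})$. As in Proposition \ref{poincare}, it is surjective with kernel $K\otimes H^{F=1}$. By Lemma \ref{split}, the $i$-th cohomology of $\Tot\Theta_\eta^\bullet(\check C)$ is therefore isomorphic, as a pro-object, to the constant system $K\otimes H^{F=1}$. The theorem follows.
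$\Box$

\medskip
We finish with a consequence for direct images. In mixed characteristic, Qin has proved Berthelot's conjecture that smooth proper direct images preserve overconvergent isocrystals (\cite{Qin26}, Theorem 6.1.1). The analogous statement is false when $\Char K=p$. Assume that $k$ is algebraically closed, and let $f:X\to Y$ be a family of elliptic curves over an open subset of the affine line, with both ordinary and supersingular fibres. By section 1.6 of \cite{LS07}, the realization of $R^1f_*\cO^\dagger$ at a point $y\in Y(k)$ is $H^1(X_y/K,\cO^\dagger)$. By Theorem \ref{proper}, its dimension is the $p$-rank of $X_y$, which is not constant. On the other hand, a finitely presented module on $Y/K$ has constant rank, since its realization is coherent on the connected tube and free on each residue disc. Hence $R^1f_*\cO^\dagger$ is not finitely presented.

\end{document}
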